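\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\fM}{\mathfrak M}
\newcommand{\mwt}{\fM^{\mathrm{wt}}}
\newcommand{\mtf}{\fM^{\mathrm{tf}}}
\newcommand{\tmwt}{\widetilde\fM^{\mathrm{wt}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sO}{\mathscr O}
\newcommand{\bA}{\mathbf A}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Edg}{\mathrm{Edg}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ts}{\textsf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Twisted Fields in Genus One as Linked Systems of Lines}
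\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Niu that the weighted curves of
genus one with twisted fields form a smooth Artin stack, isomorphic to the blowup
stack of Hu and Li. We define a family of twisted fields to be a rank one
subrepresentation of a diagram of vector bundles on the base. Properness is then
immediate. The charts, the gluing, the strata and the comparison with the blowup
are all derived from one elementary lemma. The construction also gives a moduli
interpretation of every intermediate blowup.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The moduli space $\overline M_1(\PP^n,d)$ of genus one stable maps is in general
singular and reducible. Vakil and Zinger~\cite{VZ} desingularized its main
component. Hu and Li~\cite{HL} recovered this desingularization by base change
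from a sequential blowup $\tmwt_1$ of the smooth Artin stack $\mwt_1$ of stable
weighted nodal curves of genus one. Hu and Niu~\cite{HN1} then showed that
$\tmwt_1$ is itself a moduli stack. Its points are weighted curves with levels on
the dual tree and, at each level, a line in a sum of tensor products of tangent
lines at the nodes. They call these lines \ts{twisted fields}.

The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem~1.1]{HN1}}]\label{Thm:Main}
The weighted nodal curves of genus one with twisted fields are parameterized by a
smooth Artin stack $\mtf_1$, which carries a universal family
$\cC^{\mathrm{tf}}\to\mtf_1$. The forgetful morphism
$\varpi\colon\mtf_1\to\mwt_1$ is proper and birational, and $\mtf_1$ is
isomorphic over $\mwt_1$ to the blowup stack $\tmwt_1$.
\end{thm}

In \cite{HN1}, the stack is first given as a disjoint union of strata, and most of
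the work goes into fitting the strata together by explicit charts and transition
maps. We avoid this by leaving the levels out of the definition. Over a chart of
$\mwt_1$, we attach a vector bundle $W_G$ to \emph{every} subtree $G$ of weight
zero that grows from the root of the dual tree. The smoothing parameters of the
nodes give maps $W_G\to W_H$ for $G\subset H$. A family of twisted fields is a
choice of line subbundles
\[
 \Lambda_G\subset W_G\qquad\text{such that $\Lambda_G$ maps into $\Lambda_H$
 whenever $G\subset H$.}
\]
This is a closed condition in a product of projective bundles, and it makes sense
over any base. It supplies the concise definition of a family asked for
in~\cite[\S3.4]{HN1}. The proof rests on the observation that $\Lambda_G$
determines $\Lambda_H$ wherever its image in $W_H$ is nonzero
(Lemma~\ref{Lm:Key}). The levels reappear as the supports of the lines that are not
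determined in this way.

We recall the twisted fields of \cite{HN1} in \S\ref{Sec:Set}. In
\S\ref{Sec:Stack} we construct $\mtf_1$, without reference to any blowup.
Corollary~\ref{Crl:Stack} shows that it is smooth, and proper and birational over
$\mwt_1$. In \S\ref{Subsec:Universal} we describe its universal family and show
that its strata are those prescribed in \cite{HN1}. The isomorphism with $\tmwt_1$
is Proposition~\ref{Prp:Blowup}, which completes the proof. Apart from generalities
on stacks and blowups, we use only the standard deformation theory of nodes, stated
at the start of \S\ref{Subsec:Charts}. No result of \cite{HN1} is used, and nothing
is assumed about $\tmwt_1$ beyond its definition.

Base change along $\overline M_1(\PP^n,d)\to\mwt_1$ gives the application to stable
maps.

\begin{crl}[{\cite[Corollary~1.2]{HN1}}]
The stack $\overline M_1(\PP^n,d)\times_{\mwt_1}\mtf_1$ is a proper
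Deligne--Mumford stack, isomorphic to the resolution
$\overline M_1(\PP^n,d)\times_{\mwt_1}\tmwt_1$ of \cite{HL}.
\end{crl}

Several ingredients come from earlier work. The bundles $W_G$ occur in
\cite[\S2.2]{HN1}, over one stratum and for one chain of subtrees at a time. The
sets of edges indexing their summands are traverse sections in the sense of
\cite{HLN}. Our charts are built one vertex at a time, like the ``advancing'' of
vertices in \cite[\S3]{HL}, and the inequality~\eqref{Eqn:n} is the counterpart of
the count of branches made there. The idea of a moduli functor of subbundles
compatible with a diagram of maps is borrowed from Faltings's description of
Mustafin varieties~\cite{F} and Osserman's linked Grassmannians~\cite{O}; see
also~\cite{HZ}. Our contribution is to recognize twisted fields as the points of
such a functor and to derive the theorem from this.

In related work, Hu and Niu~\cite{HN2} extend their construction to a general class
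of stratified stacks. Ranganathan, Santos-Parker and Wise \cite[\S4.6]{RSW}
interpret the Vakil--Zinger blowup by means of centrally aligned logarithmic
curves, and Kannan and Song~\cite{KS} describe the strata of the radially aligned
variant in terms of tangent lines at the nodes. A proof along those lines would
pass through minimal logarithmic structures and subdivisions of cones, and then
translate back to tangent lines. None of these steps is needed here.

\smallskip
\textbf{Convention.}
We work over an algebraically closed field and drop the subscript~$1$ for the
genus. The total weight $d$ is locally constant on $\mwt$, so we fix it. If $d=0$,
stability excludes separating nodes, there are no twisted fields to choose, and
nothing is blown up. We therefore assume $d\ge1$. The projective bundle $\PP(W)$
parameterizes the line subbundles of $W$.

\section{Set-theoretic descriptions}\label{Sec:Set}

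\subsection{Ghosts and level trees}\label{Subsec:Trees}

A \ts{weighted tree} $\tau$ is a finite tree with a root $o$ and with nonnegative
integer weights on its vertices, adding up to $d$. All our weighted trees are
\ts{stable}: each vertex $v\ne o$ of weight zero has at least two children.
Contracting an edge and adding the weights of its endpoints preserves stability.
We write $u\succeq v$ if $u$ lies on the path from $o$ to $v$. We name each edge
after its endpoint farther from the root, so that
$\Edg(\tau)=\Ver(\tau)\setminus\{o\}$.

By a \ts{subtree} we mean a set of vertices, possibly empty, that is closed under
passing to parents. A \ts{ghost} is a subtree all of whose vertices have weight
zero. For a ghost $G$, let $\partial G$ be the set of maximal vertices of the
complement of $G$. It is nonempty because $d\ge1$, and each vertex outside $G$ is
$\preceq$ exactly one element of $\partial G$. We have $\partial\emptyset=\{o\}$.
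For $G\neq\emptyset$, the set $\partial G$ consists of the edges leaving $G$.

For a ghost $G$, let $n(G)$ be the number of edges leaving $G$, so that
$n(\emptyset)=0$. For any other subtree, put $n(G)=\infty$. For subtrees $G$
and~$H$,
\begin{equation}\label{Eqn:n}
 n(G)<n(H)\qquad\text{if $G$ is a ghost and $G\subsetneq H$.}
\end{equation}
Indeed, we may assume that $H$ is a ghost with one more vertex than $G$. If this
vertex is $o$, then $n(G)=0<n(H)$. Otherwise, by stability, one outgoing edge is
replaced by at least two. Set
\[
 \cG_k=\cG_k(\tau)=\{\,G:\ n(G)\le k\,\},\qquad 0\le k\le d.
\]
Then $\cG_0=\{\emptyset\}$. Every leaf has positive weight, so $\cG_d$ is the set
of all ghosts.

Following \cite[\S2.1]{HN1}, a \ts{weighted level tree} is a weighted tree with a
function $\ell\colon\Ver(\tau)\to\mathbb R_{\le0}$ that vanishes at $o$ and
strictly decreases from parent to child. List the nonempty level sets
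$A_0,A_1,\dots$ of $\ell$ from the top, and stop at the first one, $A_r$, that
contains a vertex of positive weight. Two such functions are \ts{equivalent} in the
sense of \cite{HN1} exactly when they give the same list. We work directly with the
lists.

\begin{dfn}\label{Dfn:Level}
A \ts{level sequence} on $\tau$ is a sequence $\bA=(A_0,\dots,A_r)$, $r\ge 0$, of
nonempty sets of vertices such that, with
\[
 G_i:=A_0\cup\dots\cup A_{i-1}\qquad(0\le i\le r+1),
\]
the set $G_i$ is a ghost and $A_i\subset\partial G_i$ for each $i\le r$. It is
\ts{complete} if the subtree $G_{r+1}$ is not a ghost.
\end{dfn}

Thus $G_0=\emptyset$ and $A_0=\{o\}$. The list of a weighted level tree is a
complete level sequence. Every complete level sequence arises in this way: put
$A_i$ at level $-i$, and put each remaining vertex $v$ at level
$-r-\mathrm{dist}(o,v)$. So the complete level sequences are the equivalence
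classes of weighted level trees.

\subsection{Twisted fields}\label{Subsec:Fields}

The stack $\mwt$ of \cite[\S2.1]{HL} parameterizes connected nodal curves of genus
one with a nonnegative integer weight on each irreducible component, such that each
smooth rational component of weight zero contains at least three nodes. It is
\'etale over the stack of nodal curves. The \ts{core} of a curve is its smallest
subcurve of genus one. Collapsing the core to a root turns the dual graph into a
weighted tree, the \ts{weighted dual tree}, whose edges are the separating nodes.

Let $\mwt_\tau$ be the stack of weighted curves whose weighted dual tree is
identified with $\tau$. It is an $\Aut(\tau)$-torsor over a reduced locally closed
substack of $\mwt$. For an edge $e$, let $L_e$ be the line bundle on $\mwt_\tau$
given by the tensor product of the tangent lines to the two branches at the node
$e$. For a vertex $v$, put
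$L_v^\succeq=\bigotimes_{e\in\Edg(\tau),\,e\succeq v}L_e$.

\begin{dfn}[{\cite[\S2.2]{HN1}}]\label{Dfn:Fields}
Let $\bA$ be a complete level sequence on $\tau$. The \ts{weighted curves with
twisted fields} of type $(\tau,\bA)$ are the points of
\begin{equation}\label{Eqn:Strata}
 \mtf_{\tau,\bA}:=\prod_{i=1}^r\mathring\PP\Big(\bigoplus_{v\in A_i}L_v^\succeq\Big)
 \lra\mwt_\tau .
\end{equation}
The product is fibered over $\mwt_\tau$, and $\mathring\PP$ is the open part of the
projective bundle where no component vanishes.
\end{dfn}

The identification of the dual tree with $\tau$, which is left implicit in
\cite{HN1}, serves only to name the nodes. Forgetting it amounts to dividing by
$\Aut(\tau,\bA)$. The word ``parameterized'' in Theorem~\ref{Thm:Main} means that
$\mtf$ is stratified, over $\mwt$, by the stacks \eqref{Eqn:Strata} with these
names forgotten.

\section{The stack structure of $\mtf$}\label{Sec:Stack}

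\subsection{Linked systems and their charts}\label{Subsec:Charts}

A \ts{modular chart} is a smooth morphism $V\to\mwt$ from a scheme of finite type,
together with a weighted tree $\tau$ and the following data.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} Functions $\zeta_e$, $e\in\Edg(\tau)$, defining a smooth morphism
$V\to\Af^{\Edg(\tau)}$. We write $Z_e=\{\zeta_e=0\}$; this divisor may be empty.
\item\label{C2} A decomposition of the scheme of separating nodes of the family
over $V$ into open and closed pieces labeled by $\Edg(\tau)$, the piece labeled $e$
mapping isomorphically onto $Z_e$. For each closed point $y\in V$, the labels must
identify the weighted dual tree $\tau_y$ of the fiber with the contraction of
$\tau$ along the edges $e$ with $\zeta_e(y)\ne0$.
\end{enumerate}
We use two standard facts from the deformation theory of nodal curves. First,
modular charts cover $\mwt$: near a given curve, take $\tau$ to be its weighted
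dual tree and $\zeta_e$ to be a smoothing parameter of the node $e$
\cite[\S1]{DM}. Second, $\sO_V(Z_e)|_{Z_e}$ is canonically the tensor product of the
tangent lines to the two branches at $e$ \cite[Proposition~3.31]{HM}.

Fix a modular chart. For a vertex $v$ and a ghost $G$, put
\[
 \cL_v=\sO_V\Big(\sum_{e\in\Edg(\tau),\,e\succeq v}Z_e\Big),\qquad
 W_G=\bigoplus_{v\in\partial G}\cL_v .
\]
In particular $W_\emptyset=\sO_V$. If $u\succeq v$, there is a natural inclusion
$\cL_u\to\cL_v$. For ghosts $G\subset H$, each $v\in\partial H$ satisfies
$u\succeq v$ for exactly one $u\in\partial G$. The corresponding inclusions are the
components of a map
\[
 \phi_{H,G}\colon W_G\lra W_H ,
\]
and $\phi_{K,H}\circ\phi_{H,G}=\phi_{K,G}$. These bundles and maps depend on the
divisors $Z_e$, but not on their equations. When we need coordinates, we
trivialize $\cL_v$ by $\prod_{e\succeq v}\zeta_e^{-1}$. If $p$ is the parent of
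$c$, the map $\cL_p\to\cL_c$ then becomes multiplication by $\zeta_c$.

\begin{dfn}\label{Dfn:Linked}
Let $P$ be a set of ghosts and $S$ a $V$-scheme. A \ts{linked system} on $S$
indexed by $P$ is a collection of line subbundles $\Lambda_G\subset W_G|_S$,
$G\in P$, such that
\[
 \phi_{H,G}(\Lambda_G)\subset\Lambda_H\qquad\text{for all $G\subset H$ in $P$.}
\]
\end{dfn}

Linked systems are represented by the closed subscheme
\begin{equation}\label{Eqn:XP}
 X_P\subset\prod_{G\in P}\PP(W_G)\qquad\text{(product over $V$)}
\end{equation}
on which the maps $\Lambda_G\to W_H/\Lambda_H$ vanish. Hence $X_P$ is projective
over $V$. We write $X_k$, or $X_k(V,\tau)$, for $X_{\cG_k}$. Note that $X_0=V$.

\begin{lmm}\label{Lm:Key}
Let $Q\subset P$ be sets of ghosts. Suppose that for each $G\in P$, among the
members of $Q$ contained in $G$ there is one, $G^-$, that contains all the others.
Then the forgetful morphism $X_P\to X_Q$ is an isomorphism over the open subscheme
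where all the maps $\Lambda_{G^-}\to W_G$, $G\in P$, are fiberwise nonzero.
\end{lmm}

\begin{proof}
Take a linked system indexed by $Q$ that lies in this open subscheme. The image of
$\Lambda_{G^-}$ in $W_G$ is a line subbundle, so it is the only possible choice for
$\Lambda_G$. These choices are linked: if $G\subset H$, then $G^-\subset H^-$, and
\[
 \phi_{H,G}(\Lambda_G)=\phi_{H,H^-}\big(\phi_{H^-,G^-}(\Lambda_{G^-})\big)
 \subset\phi_{H,H^-}(\Lambda_{H^-})=\Lambda_H. \qedhere
\]
\end{proof}

For a level sequence $\bA=(A_0,\dots,A_r)$, let
\[
 U_\bA\subset X_{\{G_0,\dots,G_r\}}
\]
be the open subscheme where the $v$-component of $\Lambda_{G_i}$ is nonzero for all
$i\le r$ and all $v\in A_i$.

\begin{crl}\label{Crl:Chain}
Let $\bA$ be a level sequence and $0\le k\le d$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item If $n(G_r)\le k<n(G_{r+1})$, the preimage of $U_\bA$ in $X_k$ maps
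isomorphically onto $U_\bA$. We then regard $U_\bA$ as an open subscheme of $X_k$.
\item If $k=n(G_{r+1})$, the preimage of $U_\bA$ in $X_k$ is the $U_\bA$-scheme of
line subbundles of $W_{G_{r+1}}$ that contain the image of $\Lambda_{G_r}$.
\end{enumerate}
\end{crl}

\begin{proof}
Let $P=\cG_k$ and $Q=P\cap\{G_0,\dots,G_{r+1}\}$. Both claims say that $X_P\to X_Q$
is an isomorphism over the preimage of $U_\bA$ in $X_Q$, so we check the conditions
of Lemma~\ref{Lm:Key}. Since $Q$ is a chain starting at $\emptyset$, each $G^-$
exists. For $G\in Q$ there is nothing more to check. If $G\in P\setminus Q$, then
$G\not\supset G_{r+1}$ by \eqref{Eqn:n}. So $G^-=G_i$ for some $i\le r$, and some
$v\in A_i$ is not in $G$. This $v$ lies in both $\partial G_i$ and $\partial G$.
Hence $\phi_{G,G_i}$ preserves the $v$-component of $\Lambda_{G_i}$, which is
nonzero on $U_\bA$.
\end{proof}

A \ts{standard chart} of $X_k$ is an open subscheme $U=U_\bA$ as in~(a), for which
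each $A_i$ is a single vertex $v_i$. The standard charts cover $X_k$. Indeed, given
a point of $X_k$, start from $G_0=\emptyset$. As long as $n(G_i)\le k$, choose
$v_i\in\partial G_i$ at which $\Lambda_{G_i}$ has a nonzero component, and put
$G_{i+1}=G_i\cup\{v_i\}$.

On a standard chart, $\Lambda_{G_i}$ has a unique generator
$x^i=(x^i_u)_{u\in\partial G_i}$ with $x^i_{v_i}=1$. The lines are linked exactly
when
\begin{equation}\label{Eqn:t}
 \phi_{G_i,G_{i-1}}(x^{i-1})=t_i\,x^i\qquad(1\le i\le r)
\end{equation}
for some functions $t_i$, which are then unique.

\begin{prp}\label{Prp:Smooth}
On a standard chart $U$, the functions
\begin{equation}\label{Eqn:Coord}
 t_1,\dots,t_r;\qquad x^r_u\ \ (u\in\partial G_r\setminus\{v_r\});\qquad
 \zeta_e\ \ (e\notin G_r\cup\partial G_r)
\end{equation}
define a smooth morphism to an affine space $\Af^N$. Hence $X_k$ is smooth. The
morphism $X_k\to V$ is an isomorphism over $V^\circ:=V\setminus\bigcup_eZ_e$, and
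the preimage of $V^\circ$ is dense.
\end{prp}

\begin{proof}
The set $\partial G_i$ is obtained from $\partial G_{i-1}$ by replacing $v_{i-1}$
with its children. So \eqref{Eqn:t} reads
\[
 x^{i-1}_u=t_i\,x^i_u\ \ (u\in\partial G_{i-1}\setminus\{v_{i-1}\}),\qquad
 \zeta_e=t_i\,x^i_e\ \ (e\text{ a child of }v_{i-1}).
\]
The equations of the first kind determine $x^{r-1},\dots,x^0$ in turn from $x^r$
and the $t_i$, and impose no condition on the latter. There is one equation of the
second kind for each edge $e\in G_r\cup\partial G_r$, and it sets $\zeta_e$ equal
to a monomial in the $t_i$ and the $x^r_u$. Therefore
\[
 U=V\times_{\Af^{\Edg(\tau)}}\Af^N
\]
for a map $\Af^N\to\Af^{\Edg(\tau)}$ given by monomials, and $U\to\Af^N$ is smooth
by \ref{C1}. The locus where none of the functions \eqref{Eqn:Coord} vanishes is
thus dense in $U$, and it lies over $V^\circ$. Finally, over $V^\circ$ we may apply
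Lemma~\ref{Lm:Key} with $Q=\{\emptyset\}$.
\end{proof}

\subsection{Stack structure}\label{Subsec:Gluing}

If $Z_c=\emptyset$ for an edge $c$, then $V$ is also a modular chart with the
contracted tree $\tau/c$. Taking preimages identifies $\cG_k(\tau/c)$ with
\[
 Q=\{\,G\in\cG_k(\tau):\ c\notin\partial G\,\},
\]
and this identification respects the bundles $W_G$ and the maps $\phi_{H,G}$.

\begin{lmm}\label{Lm:Contract}
If $Z_c=\emptyset$, the forgetful morphism $X_k(V,\tau)\to X_k(V,\tau/c)$ is an
isomorphism.
\end{lmm}

\begin{proof}
Let $p$ be the parent of $c$, and let $G\in\cG_k(\tau)\setminus Q$. A member of $Q$
contained in $G$ omits $c$, and therefore omits $p$. So $G^-$ exists, and is
obtained from $G$ by deleting $p$ and its descendants. The map
$W_{G^-}\to W_G$ is injective on every fiber: the $p$-component reappears as the
$c$-component, since $\cL_p=\cL_c$, and every other component is preserved. Now
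apply Lemma~\ref{Lm:Key}.
\end{proof}

\begin{prp}\label{Prp:Glue}
Suppose that $V\to\mwt$ is a modular chart in two ways, with trees $\tau$ and
$\tau'$. Then there is a unique isomorphism $X_k(V,\tau)\cong X_k(V,\tau')$
over~$V$.
\end{prp}

\begin{proof}
For both structures, $V^\circ$ is the locus of curves without separating nodes.
Both schemes are separated over $V$, and by Proposition~\ref{Prp:Smooth} they are
reduced and contain $V^\circ$ as a dense open subscheme. This gives uniqueness, so
existence may be checked near a closed point $y\in V$. Remove from $V$ the divisors
$Z_e$, of either structure, that miss $y$. By Lemma~\ref{Lm:Contract} we may
contract the corresponding edges, and so assume $\tau=\tau'=\tau_y$. The two
labelings of the separating nodes now agree over $y$. The scheme of these nodes is
finite over $V$, so they agree over a neighborhood of $y$. There the two structures
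have the same divisors $Z_e$, and the two schemes are equal.
\end{proof}

The structure of a modular chart pulls back along smooth morphisms, and $X_k$
commutes with this base change. Given modular charts $V$ and $V'$, we may thus
apply Proposition~\ref{Prp:Glue} \'etale locally on $V\times_{\mwt}V'$ to identify
the two pullbacks of $X_k$. By uniqueness, these identifications glue, satisfy the
cocycle condition, and commute with the forgetful morphisms $X_k\to X_{k-1}$.
Concretely, two linked systems are identified near a point when they have the same
lines for the ghosts of the weighted dual tree at that point.

\begin{dfn}\label{Dfn:Stack}
An object of $\mtf_{[k]}$ over a scheme $S$ is a family of weighted curves
$S\to\mwt$ together with a linked system indexed by $\cG_k$ on $S\times_{\mwt}V$
for each modular chart $V$, these systems agreeing on overlaps. We put
$\mtf=\mtf_{[d]}$ and call its objects \ts{families of weighted curves with twisted
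fields}.
\end{dfn}

\begin{crl}\label{Crl:Stack}
Each $\mtf_{[k]}$ is a smooth Artin stack, and its forgetful morphism to $\mwt$ is
representable, proper and birational. In particular, this holds for
$\varpi\colon\mtf\to\mwt$.
\end{crl}

\begin{proof}
By smooth descent, $\mtf_{[k]}$ is an Artin stack, representable over $\mwt$, whose
base change to each modular chart is $X_k$. The remaining assertions can be checked
on the charts, where they follow from \eqref{Eqn:XP} and
Proposition~\ref{Prp:Smooth}.
\end{proof}

\subsection{An example}

Consider the tree of \cite[\S3.3]{HN1}. The root has children $a$ and $b$, the
vertex $b$ has children $c$ and $c'$, and only the leaves have positive weight. The
ghosts are $\emptyset\subset\{o\}\subset\{o,b\}$, and the maps
$\sO_V\to\sO_V^2\to\sO_V^3$ are
\[
 1\mapsto(\zeta_a,\zeta_b),\qquad
 (x_a,x_b)\mapsto(x_a,\ \zeta_cx_b,\ \zeta_{c'}x_b).
\]
On the standard chart with $(v_0,v_1,v_2)=(o,b,a)$, we have $x^1=(t_2,1)$ and
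$x^2=(1,u,u')$, say, and
\[
 \zeta_a=t_1t_2,\qquad\zeta_b=t_1,\qquad\zeta_c=t_2u,\qquad\zeta_{c'}=t_2u'.
\]
These are the formulas of \cite[\S3.3]{HN1}. Over a point where all $\zeta_e$
vanish, the line in $\sO^3$ is forced to be $[1:0:0]$, unless the line in $\sO^2$
is $[0:1]$, in which case it is arbitrary. The fiber is thus the union of a $\PP^1$
and a $\PP^2$ meeting in a point. Its nine torus orbits correspond to the nine
complete level sequences.

\subsection{Universal family and strata}\label{Subsec:Universal}

Let $\cC^{\mathrm{wt}}\to\mwt$ be the universal weighted curve. Put
\[
 \cC^{\mathrm{tf}}=\cC^{\mathrm{wt}}\times_{\mwt}\mtf\lra\mtf ,
\]
and equip it with the tautological linked system. By Definition~\ref{Dfn:Stack},
each family of weighted curves with twisted fields over $S$ is the pullback of this
one along a morphism $S\to\mtf$, unique up to unique isomorphism. So it is the
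universal family. We now check that our objects are the twisted fields of
Definition~\ref{Dfn:Fields}.

\begin{prp}\label{Prp:Strata}
For each weighted tree $\tau$, the stack $\mtf\times_{\mwt}\mwt_\tau$ is the
disjoint union of locally closed substacks $Y_\bA$, indexed by the complete level
sequences on $\tau$. There are isomorphisms $Y_\bA\cong\mtf_{\tau,\bA}$ over
$\mwt_\tau$, compatible with the action of $\Aut(\tau)$.
\end{prp}

\begin{proof}
The loci $\bigcap_eZ_e$ in the modular charts with tree $\tau$ form a smooth cover
of $\mwt_\tau$. On them $\cL_v$ is canonically $L_v^\succeq$, and all the $\zeta_e$
vanish. Thus $\mtf\times_{\mwt}\mwt_\tau$ is the stack of linked systems in the
bundles
\[
 W_G=\bigoplus_{v\in\partial G}L^\succeq_v ,
\]
where $\phi_{H,G}$ is the identity on the summands indexed by
$\partial G\cap\partial H$ and is zero on the others.

Let $Y_\bA$ be the locally closed substack on which, for each $i\le r$, the
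components of $\Lambda_{G_i}$ indexed by $A_i$ are invertible and the other
components are zero. Each point lies in exactly one $Y_\bA$. Indeed, starting from
$G_0=\emptyset$, we must take $A_i$ to be the support of $\Lambda_{G_i}$, and stop
when $A_i$ contains a vertex of positive weight.

By Corollary~\ref{Crl:Chain}(a) with $k=d$, an object of $Y_\bA$ is the same as a
linked system $(\Lambda_{G_0},\dots,\Lambda_{G_r})$ with these supports. For
$i<j\le r$ we have $A_i\subset G_j$, so $A_i\cap\partial G_j=\emptyset$ and
$\phi_{G_j,G_i}(\Lambda_{G_i})=0$. The linking conditions are therefore vacuous,
and $Y_\bA$ is the product \eqref{Eqn:Strata}. No choices were made, so the
construction is compatible with $\Aut(\tau)$.
\end{proof}

\section{Comparison with the Hu--Li blowup}\label{Sec:Blowup}

We recall the definition of $\tmwt$ from \cite[\S2.2]{HL}. For $k\ge1$, let
$\mathring\Theta_k\subset\mwt$ be the locus of curves whose core has weight zero
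and has exactly $k$ trees of rational curves attached. Let $\Theta_k$ be its
closure, with the reduced structure. Put $\tmwt_{[0]}=\mwt$, and let $\tmwt_{[k]}$
be the blowup of $\tmwt_{[k-1]}$ along the proper transform of $\Theta_k$. Then
$\tmwt=\tmwt_{[d]}$.

For a closed point $y$ of a modular chart, let
\[
 K(y)=\{\,v\in\Ver(\tau):\ \zeta_e(y)\ne0\text{ for all edges }e\succeq v\,\}.
\]
This is the subtree that is contracted to the root of $\tau_y$. By \ref{C2}, the
point $y$ lies over $\mathring\Theta_k$ if and only if $n(K(y))=k$. We have
$K(y')\supset K(y)$ for $y'$ near $y$, so by \eqref{Eqn:n} each union
$\mathring\Theta_1\cup\dots\cup\mathring\Theta_j$ is closed. Hence
$\mathring\Theta_k=\Theta_k\setminus\bigcup_{j<k}\Theta_j$, and the first $k-1$
blowups are isomorphisms over a neighborhood of this dense open part of $\Theta_k$.
The $k$-th center is therefore the reduced closure of the preimage of
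$\mathring\Theta_k$. Both this closure and the blowup along it commute with smooth
base change.

\begin{lmm}\label{Lm:Center}
Let $1\le k\le d$, and let $U$ be the standard chart of $X_{k-1}$ given by
$v_0,\dots,v_r$, so that $n(G_r)<k\le n(G_{r+1})$. Let $T\subset U$ be the reduced
closure of the preimage of $\mathring\Theta_k$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item If $k<n(G_{r+1})$, then $T$ is empty.
\item If $k=n(G_{r+1})$, then the entries of $\xi:=\phi_{G_{r+1},G_r}(x^r)$ define
a smooth morphism $\xi\colon U\to\Af^k$, and $T=\xi^{-1}(0)$ as schemes.
\end{enumerate}
\end{lmm}

\begin{proof}
Take a closed point of $U$, lying over $y\in V$, and write $K=K(y)$. For a ghost
$G$, let $s_G$ be the value of $\phi_{G,\emptyset}(1)$ at $y$. Its $v$-component is
nonzero exactly when $v\in K$. Since $K$ is a subtree, $s_G=0$ if and only if
$K\subset G$. By \eqref{Eqn:t},
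\[
 s_{G_i}=t_1\cdots t_i\,x^i\qquad(0\le i\le r).
\]
If $t_1\cdots t_r=0$ at our point, then $K\subset G_r$, and so $n(K)<k$. If
$t_1\cdots t_r\ne0$, then the $v_i$-component of $s_{G_i}$ is nonzero for every
$i$, and so $K\supset G_{r+1}$. In that case, by \eqref{Eqn:n}, we have $n(K)=k$ if
and only if $n(G_{r+1})=k$ and $K=G_{r+1}$. This proves~(a).

In case~(b) we also have $s_{G_{r+1}}=t_1\cdots t_r\,\xi$, so the preimage of
$\mathring\Theta_k$ is the set
\[
 \{\,t_1\cdots t_r\ne0,\ \ \xi=0\,\}.
\]
The entries of $\xi$ are the $x^r_u$ with $u\ne v_r$ and the $\zeta_e$ with $e$ a
child of $v_r$. These are $k$ of the functions \eqref{Eqn:Coord}, and none of them
is a $t_i$. By Proposition~\ref{Prp:Smooth}, the morphism $\xi$ is smooth, and the
locus $t_1\cdots t_r\neq0$ is dense in the smooth scheme $\xi^{-1}(0)$.
\end{proof}

\begin{prp}\label{Prp:Blowup}
For $0\le k\le d$, the stacks $\mtf_{[k]}$ and $\tmwt_{[k]}$ are isomorphic over
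$\mwt$. In particular, $\mtf$ is isomorphic to $\tmwt$ over $\mwt$.
\end{prp}

\begin{proof}
For $k=0$ both stacks are $\mwt$. By induction, it suffices to show that
$\mtf_{[k]}\to\mtf_{[k-1]}$ is the blowup along the reduced closure of the preimage
of $\mathring\Theta_k$. A blowup has no nontrivial automorphism over its base, so
local isomorphisms with it glue. We may therefore work over a standard chart $U$ of
$X_{k-1}$, with $T\subset U$ as in Lemma~\ref{Lm:Center}.

If $k<n(G_{r+1})$, then $T$ is empty, and $X_k\to X_{k-1}$ is an isomorphism over
$U$ by Corollary~\ref{Crl:Chain}(a). If $k=n(G_{r+1})$, then by
Corollary~\ref{Crl:Chain}(b) the preimage of $U$ in $X_k$ is the incidence scheme
\[
 \{\,(z,\Lambda)\in U\times\PP^{k-1}:\ \xi(z)\in\Lambda\,\}
 =U\times_{\Af^k}\mathrm{Bl}_0\,\Af^k .
\]
Since $\xi$ is smooth, this is the blowup of $U$ along $\xi^{-1}(0)=T$.
\end{proof}

Corollary~\ref{Crl:Stack}, \S\ref{Subsec:Universal} and
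Proposition~\ref{Prp:Blowup} prove all the assertions of Theorem~\ref{Thm:Main}.

\end{document}
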